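\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{A Local Lemma for Implicit Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the multidegrees of an arbitrary affine variety, and hence its
tropicalization, force the existence of equations whose Newton polytope lies
in a prescribed box. The number of such equations is bounded below by
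Shearer's polynomial from the Lov\'asz local lemma. The bound holds in every
codimension and characteristic, it needs no genericity or independence
hypothesis, and it is asymptotically optimal.
\end{abstract}

\maketitle

\section{Introduction}

Implicitization asks for the polynomials that vanish on a variety which is
given in some other way, usually as the image of a map. For a hypersurface,
Sturmfels, Tevelev and Yu \cite{STY} divided this task into two. The tropical
variety determines the Newton polytope of the equation, and linear algebra
then supplies the coefficients. In higher codimension their construction
yields the Chow polytope. That polytope does not say which monomials suffice
to write down an equation, and this is what the second step needs to know.

We study the question for arbitrary varieties and for Newton polytopes
contained in a box. Let $K$ be an algebraically closed field, let
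$X\subsetneq K^n$ be Zariski closed, and let $I\subset K[x_1,\ldots,x_n]$ be
its ideal. For a vector $k$ of positive integers, $I_{<k}$ denotes the space
of polynomials in $I$ having degree less than $k_i$ in each $x_i$. We write
$[n]=\{1,\ldots,n\}$ and $k^J=\prod_{i\in J}k_i$.

For an irreducible variety $Y$ of codimension $c$ and a set $J\subseteq[n]$
of size $c$, let $N_J(Y)$ be the degree of the projection of $Y$ to the
coordinates outside $J$. It is zero if the projection is not dominant, and we
also put $N_J(Y)=0$ if $|J|\neq c$. The \emph{multidegree} $N_J(X)$ is the
sum of these numbers over all components of $X$, whatever their dimensions.
Multidegrees can be read off from the tropical variety, and for a
parametrized variety they are bounded by mixed volumes. Our problem is to
decide how large $I_{<k}$ must be when only the multidegrees are known.

The standard upper bounds for Hilbert functions are those of Nesterenko
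\cite{Ne}, Chardin \cite{Ch} and Sombra \cite{So}; see \cite{Ha} for products
of projective spaces. Their leading terms are linear in the degree. In terms
of the ratios $p_J=N_J(X)/k^J$, the linear estimate reads
\begin{equation}\label{union}
\dim I_{<k}\;\geq\;k_1\cdots k_n\,\Bigl(1-\sum_J p_J\Bigr).
\end{equation}
This looks like a union bound for events of probabilities $p_J$. We prove
that it can be replaced by the Lov\'asz local lemma \cite{EL}, in the sharp
form due to Shearer \cite{Sh}. Namely, throughout Shearer's region we have
\begin{equation}\label{intro}
\dim I_{<k}\;\geq\;k_1\cdots k_n
\sum_{\{J_1,\ldots,J_j\}}(-1)^j\,p_{J_1}\cdots p_{J_j},
\end{equation}
where the sum is over all families of pairwise disjoint nonempty subsets of
$[n]$. Neither the region nor the polynomial can be improved. In particular,
if $X$ has codimension $c\geq2$, then an equation exists as soon as
$$\sum_{J\ni i}p_J\;\leq\;\frac{1}{ec}\qquad\text{for each variable } x_i .$$
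This condition looks at one variable at a time, and its constant does not
depend on $n$.

\begin{Example}\label{bicubic}
Let $X\subset\CC^4$ be a surface parametrized by four polynomials of bidegree
at most $(3,3)$, with any coefficients. Each of the six multidegrees is at
most $18$. Take $k=(10,10,10,10)$. The right side of \eqref{union} may be as
small as $10^4-6\cdot18\cdot10^2=-800$. A comparison of monomials fails as
well, since substitution sends our $10^4$ monomials into a space of dimension
$109^2=11881$. But \eqref{intro} gives
$$\dim I_{<k}\;\geq\;10^4-6\cdot18\cdot10^2+3\cdot18^2\;=\;172 .$$
For a variety of codimension two in $K^n$ with all multidegrees at most $N$,
the bound \eqref{union} gives an equation when all $k_i^2>\binom n2N$, while
\eqref{intro} gives one when all $k_i^2\geq4(n-1)N$. \qed
\end{Example}

The closest earlier result is the quantum local lemma of Ambainis, Kempe and
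Sattath \cite{AKS}, which was extended to Shearer's region by Sattath,
Morampudi, Laumann and Moessner \cite{SMLM} and shown to be tight by He, Li,
Sun and Zhang \cite{HLSZ}. It concerns linear conditions each of which
involves only some factors of a tensor product, and it gives \eqref{intro}
when $X$ is a union of coordinate flats. An irreducible variety in general
position has no such decomposition. What is new here is that the homology
class of $X$ can take the place of the dependency structure.

The proof has two ingredients. In positive characteristic, a Frobenius
thickening of $X$ is generically a limit of unions of translates of $X$. For
general translates, Shearer's recursion appears as a bound on the degree of a
vector bundle on $\PP^1$. Collisions are a standard tool in interpolation,
see \cite{Ev}, and Frobenius powers were recently used to rescale Hilbert
functions by Dinh and H\`a \cite{DH}.

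Section 2 states and proves the main result, Theorem \ref{main}. Section 3
works out several families of examples and establishes optimality. Section 4
extends the bound to equations that vanish with prescribed multiplicities.
Section 5 returns to tropical varieties and Laurent polynomials.

\section{The number of implicit equations}

Let $p=(p_J)$ be a vector of nonnegative real numbers indexed by the nonempty
subsets of $[n]$. For $S\subseteq[n]$ we put
$$Z_S(p)\;=\;\sum_{\{J_1,\ldots,J_j\}}(-1)^j\,p_{J_1}\cdots p_{J_j},$$
summing over all families of pairwise disjoint nonempty subsets of $S$. The
empty family contributes $1$. For each $v\in S$ we have
\begin{equation}\label{rec}
Z_S\;=\;Z_{S\setminus v}-\sum_{v\in J\subseteq S}p_J\,Z_{S\setminus J}.
\end{equation}
We call $p$ \emph{admissible} if $Z_S(p)>0$ for all $S\subseteq[n]$.

\begin{Theorem}\label{main}
Let $X\subsetneq K^n$ be any closed set, with ideal $I$, and let
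$k\in\ZZ_{>0}^n$. If the vector $p_J=N_J(X)/k^J$ is admissible, then
$$\dim I_{<k}\;\geq\;k_1\cdots k_n\cdot Z_{[n]}(p)\;>\;0 .$$
\end{Theorem}

The following facts about the hypothesis are well known \cite{SS,Sh}. The
first shows that admissibility is Shearer's condition for the graph in which
two subsets are adjacent when they meet. It also shows that the multidegrees
in Theorem \ref{main} may be replaced by upper bounds.

\begin{Lemma}\label{adm}
\begin{enumerate}
\item If $p$ is admissible and $0\leq p'\leq p$, then $Z_S(p')\geq Z_S(p)$
for all $S$. In particular, $p'$ is admissible.
\item Let $c\geq2$. If $p_J=0$ for $|J|>c$, and
$\sum_{J\ni v}p_J\leq(c-1)^{c-1}/c^c$ for all $v$, then $p$ is admissible.
This holds if each sum is at most $1/(ec)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For (1), use induction on $|S|$ and the identity
$\partial Z_S/\partial p_J=-Z_{S\setminus J}$ for $J\subseteq S$. For (2),
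put $\lambda=c/(c-1)$. We claim that $Z_S\geq Z_{S\setminus v}/\lambda>0$.
Induction on $|S|$ gives $Z_{S\setminus J}\leq\lambda^{c-1}Z_{S\setminus v}$
for $v\in J$ and $|J|\leq c$. So the sum in \eqref{rec} is at most
$Z_{S\setminus v}/c$, and the claim follows.
\end{proof}

We now set up the proof of Theorem \ref{main}. Let $P=(\PP^1)^n$, with affine
coordinates $x_1,\ldots,x_n$, and let $G=\mathrm{PGL}_2(K)^n$. For
$S\subseteq[n]$, let $P_S\cong(\PP^1)^S$ be the subvariety where $x_i=0$ for
all $i\notin S$, and let $G_S$ be the product of the factors of $G$ indexed by
$S$. Writing $m-1=(m_i-1)_i$, we identify the sections of $\cO(m-1)$ on $P_S$
with the polynomials of degree less than $m_i$ in each $x_i$, $i\in S$. A
subscheme $C\subset P_S$ of dimension $d$ has a $d$-dimensional cycle class
$\sum_JN_J(C)\,[P_{S\setminus J}]$, where $|J|=|S|-d$. For the closure of an
irreducible affine variety, these coefficients are the multidegrees.

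Fix irreducible varieties $Y_1,\ldots,Y_h\subsetneq K^n$ of codimensions
$c_1,\ldots,c_h$, and positive integers $w_1,\ldots,w_h$. Put
$$p_J\;=\;\frac1{k^J}\sum_{j=1}^hw_j\,N_J(Y_j).$$
In this section only $w_j=1$ is needed. For an integer $q\geq1$, let $m=qk$,
and let $B_1,\ldots,B_M\subset P$ be a list consisting of $w_jq^{c_j}$
translates of the closure of $Y_j$, for each $j$. We take the translating
elements $g=(g_1,\ldots,g_M)$ to be \emph{general}, that is, in a suitable
dense open subset of $G^M$. By construction,
\begin{equation}\label{total}
\sum_{s=1}^MN_J(B_s)\;=\;p_J\,m^J .
\end{equation}
Let $r_S$ be the dimension of the space of sections of $\cO(m-1)$ on $P_S$
that vanish on all the schemes $B_s\cap P_S$. Note that $r_\emptyset=1$.
Since $r_{[n]}$ is the dimension of an intersection of translates of fixed
subspaces, it can only increase when $g$ becomes special.

Our first step compares $X$ with these translates.

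\begin{Proposition}\label{frob}
Suppose that $K$ has characteristic $\ell>0$, that $q$ is a power of $\ell$,
and that all $w_j=1$. If $I$ is the ideal of $Y_1\cup\cdots\cup Y_h$, then
$r_{[n]}\leq q^n\dim I_{<k}$.
\end{Proposition}

\begin{proof}
For each $j$ choose a set $J_j$ of size $c_j$ such that, at a general point
of $Y_j$, the tangent space projects isomorphically onto the coordinates
outside $J_j$. Let $\eps$ be a variable, and consider the $q^{c_j}$
translates
$$Y_j+\eps a,\qquad a\in\FF_q^{J_j}\subset K^n .$$
The polynomials in $K(\eps)[x]_{<m}$ that vanish on all these translates, for
all $j$, form a space of dimension at least $r_{[n]}$. Those with
coefficients in $K[\eps]$ form a saturated $K[\eps]$-submodule. Hence their
values at $\eps=0$ form a subspace $W\subset K[x]_{<m}$ of dimension at least
$r_{[n]}$.

Let $F$ be such a polynomial and let $F_0\in W$ be its value at $\eps=0$. Fix
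$j$, write $J=J_j$, and let $y$ be a general point of $Y_j$, with maximal
ideal $\mathfrak m$. Put $z=(x_i-y_i)_{i\notin J}$. The formal germ of $Y_j$
at $y$ is a graph $x_i=\eta_i(z)$, $i\in J$. Put $u_i=x_i-\eta_i(z)$. Then
$F$ is a polynomial in $u$ over the domain $R=K[[z]][\eps]$, and it vanishes
on the grid $\eps\FF_q^J$. Divide $F$ by the monic polynomials
$u_i^q-\eps^{q-1}u_i$. The remainder has degree less than $q$ in each $u_i$
and vanishes on the grid, so it is zero. Setting $\eps=0$, we get
$F_0\in\langle u_i^q:i\in J\rangle$. Therefore $F_0$ lies in the Frobenius
power $\mathfrak m^{[q]}=\langle f^q:f\in\mathfrak m\rangle$.

The ring $K[x]$ is free over its subring of $q$-th powers, and there is a
unique expansion
\begin{equation}\label{expand}
F_0\;=\sum_{\alpha\in\{0,\ldots,q-1\}^n}x^\alpha f_\alpha^{\,q},
\qquad f_\alpha\in K[x]_{<k}.
\end{equation}
By freeness, $F_0$ lies in the Frobenius power $\mathfrak a^{[q]}$ of an
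ideal $\mathfrak a$ if and only if all $f_\alpha$ lie in $\mathfrak a$. So
each $f_\alpha$ vanishes at a general point of each $Y_j$, which means that
$f_\alpha\in I_{<k}$. We conclude that $\dim W\leq q^n\dim I_{<k}$.
\end{proof}

It remains to bound $r_{[n]}$ from below. For this we need to count sections
on an arbitrary subscheme. Let $D_1,\ldots,D_L$ be closed subschemes of
$P_S$, let $\gamma_1,\ldots,\gamma_L\in G_S$ be general, and let
$a\in\ZZ_{\geq0}^S$. For a coherent sheaf $\cF$ on $P_S$, put
$$\varphi(\cF)\;=\;\dim\ker\Bigl(H^0(\cF(a))\longrightarrow
\bigoplus_{s=1}^LH^0\bigl(\cF(a)\otimes\cO_{\gamma_sD_s}\bigr)\Bigr).$$
We abbreviate $\varphi(\cO_C)$ by $\varphi(C)$. This number does not change
when $C$ is translated by $G_S$. We use the theorem of Miller and Speyer
\cite{MS}: if $\mathcal E$ and $\cF$ are coherent sheaves on a variety with a
transitive action of an algebraic group, then
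$\mathcal Tor_i(\cF,\gamma\mathcal E)=0$ for all $i>0$ and general $\gamma$.
It is valid in every characteristic.

\begin{Lemma}\label{restrict}
If $C\subset P_S$ is a closed subscheme of dimension $d$, then
$$\varphi(C)\;\leq\;\sum_JN_J(C)\,\varphi(P_{S\setminus J})
\;+\;O\bigl((1+\max_ia_i)^{d-1}\bigr).$$
The implied constant depends only on a monomial initial ideal of $C$, and the
error term is absent if $d=0$.
\end{Lemma}

\begin{proof}
Take a Gr\"obner degeneration $\mathcal C\subset P_S\times\mathbb A^1$ of a
multihomogeneous ideal of $C$. It is flat over $\mathbb A^1$, its fibers over
$\eps\neq0$ are translates of $C$, and its fiber $C_0$ over $\eps=0$ is
defined by a monomial ideal. A filtration by monomial primes shows that
$\cO_{C_0}$ has a finite filtration with quotients $\cO_\Lambda(-b)$, where
$b\geq0$ and each $\Lambda$ is a translate of some $P_{S\setminus J}$. The
cycle classes of $C$ and $C_0$ agree. So, for $|J|=|S|-d$, exactly $N_J(C)$
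of the $\Lambda$ are translates of $P_{S\setminus J}$, and the remaining
$\Lambda$ have dimension less than $d$. By \cite{MS}, each
$\cO_{\gamma_sD_s}$ has no higher Tor with these quotients or with
$\cO_{C_0}$.

First we show $\varphi(C)\leq\varphi(C_0)$. The vanishing of
$\mathcal Tor_1(\cO_{C_0},\cO_{\gamma_sD_s})$ implies that $\eps$ is a
nonzerodivisor on each scheme $\mathcal C\cap(\gamma_sD_s\times\mathbb A^1)$.
The sections of $\cO_{\mathcal C}(a)$ that vanish on all these schemes form a
free $K[\eps]$-module $E$ of rank $\varphi(C)$. If an element of $E$
restricts to zero on $C_0$, then it is $\eps$ times a section of
$\cO_{\mathcal C}(a)$, and that section again lies in $E$. Thus $E/\eps E$
embeds in the kernel that defines $\varphi(C_0)$.

Next, let $0\to\cF'\to\cF\to\cF''\to0$ be exact, with
$\mathcal Tor_1(\cF'',\cO_{\gamma_sD_s})=0$ for all $s$. The sequence stays
exact after tensoring with $\cO_{\gamma_sD_s}$, so
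$\varphi(\cF)\leq\varphi(\cF')+\varphi(\cF'')$. Hence $\varphi(C_0)$ is at
most the sum of the numbers $\varphi(\cO_\Lambda(-b))$. Multiplication by a
nonzero section of $\cO_\Lambda(b)$ gives
$\varphi(\cO_\Lambda(-b))\leq\varphi(\Lambda)$. For $\dim\Lambda<d$ we use
the trivial bound $\varphi(\Lambda)\leq h^0(\cO_\Lambda(a))$.
\end{proof}

The following inequality is the geometric counterpart of \eqref{rec}.

\begin{Proposition}\label{key}
For $v\in S\subseteq[n]$ and $q\to\infty$, we have
$$r_S\;\geq\;m_v\,r_{S\setminus v}\;-\sum_{v\in J\subseteq S}p_J\,m^J\,
r_{S\setminus J}\;-\;O\bigl(q^{|S|-1}\bigr).$$
\end{Proposition}

\begin{proof}
We shall use repeatedly that a general tuple $g$ remains general when its
entries are multiplied by independent general elements of $G_S$, or of the
$v$-th factor of $G$.

Put $C_s=B_s\cap P_S$ and let $\pi:P_S\to\PP^1$ be the coordinate $x_v$. The
scheme $C_s$ is a translate of a general fiber of the projection of some
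$\overline Y_j$ to the coordinates outside $S$. We discard the indices $s$
for which it is empty. For the others, $C_s$ has dimension $d_s=|S|-c_j$, and
$N_J(C_s)=N_J(B_s)$ for $J\subseteq S$. There are two cases.
\begin{itemize}
\item If $Y_j$ dominates the coordinates outside $S\setminus v$, then $C_s$
is flat over $\PP^1$. Indeed, the generic fiber of the projection is integral
and dominates $\PP^1$, and flatness spreads out. We call $s$
\emph{horizontal}.
\item Otherwise $\pi(C_s)$ is finite, and we call $s$ \emph{vertical}. Then
$C_s$ misses $P_{S\setminus v}$, and $N_J(C_s)=0$ unless $v\in J$.
\end{itemize}
The initial ideal of $C_s$ is the same for all general $g_s$, so Lemma
\ref{restrict} applies to the $C_s$ with one constant. We are going to show
that, starting from $m_vr_{S\setminus v}$, each index $s$ costs at most
\begin{equation}\label{cost}
\sum_{v\in J\subseteq S}N_J(B_s)\,r_{S\setminus J}\;+\;O\bigl(q^{d_s-1}\bigr),
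\end{equation}
with no error term if $d_s=0$. As $Y_j$ occurs $w_jq^{c_j}$ times, the
proposition then follows from \eqref{total}.

\smallskip\noindent\emph{Step 1: a vector bundle on $\PP^1$.}
Let $a_i=m_i-1$ for $i\in S\setminus v$, let $a_v=0$, and let
$H=H^0(P_S,\cO(a))$. For horizontal $s$ and $t\in\PP^1$, let
$V_s(t)\subset H$ be the space of sections that vanish on the fiber of $C_s$
over $t$. The sheaf $\pi_*\cO_{C_s}(a)$ is torsion-free, so
$$\cV_s\;=\;\ker\bigl(H\otimes\cO_{\PP^1}\longrightarrow\pi_*\cO_{C_s}(a)\bigr)$$
is a subbundle. Its fiber at a general point $t$ is $V_s(t)$. Put
$\cV=\bigcap_s\cV_s$. The space $W=H^0(\cV(m_v-1))$ consists of the sections
of $\cO(m-1)$ on $P_S$ that vanish on all horizontal $C_s$.

To bound the degree of $\cV$, we give each horizontal index its own parameter
$t_s$. The assignment
$$\Psi:\;(t_s)_s\;\longmapsto\;\bigcap_sV_s(t_s)$$
is a rational map from a product of projective lines to a Grassmannian. Its
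Pl\"ucker coordinates are multihomogeneous forms without a common factor, say
of degree $\delta_s$ in $t_s$. Moving $g_s$ by the $v$-th factor of $G$
reparametrizes $t_s$. Since $g$ is general, the origin is therefore a general
point for $\Psi$. So the subspaces in question have dimension
$r_{S\setminus v}$, and the restriction of $\Psi$ to the diagonal is the
rational map given by the fibers of $\cV$. Thus $\cV$ has rank
$r_{S\setminus v}$ and degree at least $-\sum_s\delta_s$. By Riemann--Roch,
\begin{equation}\label{RR}
\dim W\;\geq\;m_v\,r_{S\setminus v}-\sum_{s\text{ horizontal}}\delta_s .
\end{equation}

\smallskip\noindent\emph{Step 2: the horizontal indices.}
Fix a horizontal $s$. The number $\delta_s$ is the degree of $\Psi$ on a
general line in the direction $t_s$. Again because $g$ is general, we may use
the line on which $t_{s'}=0$ for all $s'\neq s$. Put
$U=\bigcap_{s'\neq s}V_{s'}(0)$ and let $\cQ$ be the image of
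$$U\otimes\cO_{\PP^1}\longrightarrow\pi_*\cO_{C_s}(a).$$
The kernel of this map is the subbundle with general fiber $U\cap V_s(t)$.
Hence $\delta_s=\deg\cQ\leq h^0(\cQ)$.

A section of $\cQ$ is a section of $\cO_{C_s}(a)$. Locally over $\PP^1$, it
is a combination of elements of $U$ whose coefficients are functions of
$x_v$. It therefore vanishes on the intersection of $C_s$ with each cylinder
$$D_{s'}\;=\;(B_{s'}\cap P_{S\setminus v})\times\PP^1,\qquad s'\neq s .$$
Translating $D_{s'}$ by $G_S$ amounts to multiplying $g_{s'}$ by an element
of $G_{S\setminus v}$. So these cylinders may be regarded as general
translates, and $\delta_s\leq\varphi(C_s)$.

We apply Lemma \ref{restrict}. Let $|S\setminus J|=d_s$. If $v\notin J$, then
$\varphi(P_{S\setminus J})=O(q^{d_s-1})$, because $a_v=0$. If $v\in J$, then
$D_{s'}$ and $B_{s'}$ cut out the same subscheme of $P_{S\setminus J}$, and
the vertical $C_{s'}$ do not meet it. So $\varphi(P_{S\setminus J})$ is the
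dimension $r_{S\setminus J}$ computed with $B_s$ left out. Leaving out $B_s$
raises that dimension by $O(q^{d_s-1})$, since $B_s$ lies in a hypersurface
of fixed multidegree that does not contain $P_{S\setminus J}$. This shows
that $\delta_s$ is at most \eqref{cost}.

\smallskip\noindent\emph{Step 3: the vertical indices.}
Let $s$ be vertical. The image of $W$ in $H^0(\cO_{C_s}(m-1))$ consists of
sections that vanish on $C_s\cap C_{s'}$ for every horizontal $s'$. Apply
Lemma \ref{restrict} with $a=m-1$ and with the horizontal $C_{s'}$ as the
general translates. Only sets $J$ containing $v$ contribute. For these,
$\varphi(P_{S\setminus J})=r_{S\setminus J}$, because no vertical scheme
meets $P_{S\setminus J}$. So the dimension of the image is at most
\eqref{cost}. Subtracting these dimensions from \eqref{RR} completes the
proof.
\end{proof}

\begin{Corollary}\label{generic}
If $p$ is admissible, then
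$\liminf_{q\to\infty}r_{[n]}/m^{[n]}\geq Z_{[n]}(p)$.
\end{Corollary}

\begin{proof}
This is Shearer's induction. Consider any sequence of values of $q$ along
which all ratios $r_S/m^S$ converge, say to $R_S\in[0,1]$. We have
$R_\emptyset=1$, and Proposition \ref{key} gives
$$R_S\;\geq\;R_{S\setminus v}-\sum_{v\in J\subseteq S}p_J\,R_{S\setminus J}.$$
We claim that $R_S/Z_S\geq R_{S\setminus v}/Z_{S\setminus v}$. By induction
on $|S|$, we have
$R_{S\setminus J}/Z_{S\setminus J}\leq R_{S\setminus v}/Z_{S\setminus v}$
whenever $v\in J\subseteq S$. Substituting this above and using \eqref{rec}
proves the claim. It follows that
$R_{[n]}/Z_{[n]}\geq R_\emptyset/Z_\emptyset=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Y_1,\ldots,Y_h$ be the components of $X$, and take $w_j=1$. If $K$ has
characteristic $\ell>0$, then Proposition \ref{frob} gives
$$\dim I_{<k}\;\geq\;\frac{r_{[n]}}{q^n}\;=\;k_1\cdots k_n\cdot
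\frac{r_{[n]}}{m^{[n]}}$$
for every power $q$ of $\ell$. Let $q\to\infty$ and apply Corollary
\ref{generic}.

If $K$ has characteristic zero, choose a finitely generated subring
$A\subset K$ over which the ideals $I_j$ of the $Y_j$ are defined. After
inverting an element of $A$, the closures of the $Y_j$ are flat over $A$ with
geometrically integral fibers. So the fibers have the same dimensions and
multidegrees as the $Y_j$. By generic freeness, we may also assume that the
target and the cokernel of $A[x]_{<k}\to\bigoplus_jA[x]/I_j$ are free. Then
its kernel is projective of rank $\dim I_{<k}$ and commutes with base change.
A closed point of $\operatorname{Spec}A$ has a finite residue field, and we
apply the previous paragraph to the list of geometric fibers at that point.
\end{proof}

\section{Examples}

We illustrate Theorem \ref{main} in four situations. The second shows that
it is optimal.

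\subsection{Hypersurfaces}
If $X$ is a hypersurface, then $N_{\{i\}}$ is the degree in $x_i$ of its
equation, and $Z_S=\prod_{i\in S}(1-p_{\{i\}})$. The vector $p$ is admissible
exactly when the box is large enough to hold that equation. The bound is then
$\prod_i(k_i-N_{\{i\}})$, and it is an equality.

\subsection{Coordinate flats}
A \emph{flat of type $J$} is obtained by assigning constant values to the
coordinates in $J$. It has $N_J=1$, and its other multidegrees vanish.

\begin{Theorem}\label{sharp}
Fix $p\geq0$, and let $m$ run through a sequence of integer vectors with all
$m_i\to\infty$. Let $I$ be the ideal of a union of $\lfloor p_Jm^J\rfloor$
general flats of type $J$, for each $J$. Then $\dim I_{<m}/m^{[n]}$ tends to
$Z_{[n]}(p)$ if $p$ is admissible, and to $0$ otherwise. If $p$ lies outside
the closure of the admissible set, then $I_{<m}=0$ from some point on.
\end{Theorem}

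The proof uses the method of Horace, as in \cite{HH}. It runs parallel to the
tightness theorem of \cite{HLSZ}, which treats general subspaces in place of
flats.

\begin{proof}
The lower bound follows from Theorem \ref{main} and Lemma \ref{adm}. We prove
the upper bound by induction on $n$, allowing $(p_J+o(1))m^J$ flats of type
$J$. The case $n=0$ is trivial. Specializing or omitting flats can only
increase $\dim I_{<m}$. A polynomial in $K[x]_{<m}$ is determined by its
restrictions to $m_n$ distinct slices $x_n=\text{const}$. So $\dim I_{<m}$ is
at most the sum of the corresponding dimensions on these slices.

Suppose that $p$ is admissible. For $J\ni n$, put
$u_J=Z_{[n-1]}/Z_{[n]\setminus J}$. Divide the flats of type $J$ into groups
of size $\lceil u_Jm^{J\setminus n}\rceil$, omitting any that are left over.
There are $(p_J/u_J+o(1))m_n$ groups. By \eqref{rec},
$$\sum_{J\ni n}\frac{p_J}{u_J}\;=\;1-\frac{Z_{[n]}}{Z_{[n-1]}}\;<\;1 .$$
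We may thus move each group into a slice of its own, keeping all other
coordinates general.

A slice that receives a group of type $\{n\}$ contributes nothing. On a slice
that receives a group of another type $J$, we see the flats whose types avoid
$n$, together with new flats of type $J\setminus n$. Their density vector
arises from $p$ by adding $u_J$ to $p_{J\setminus n}$. This changes
$Z_{[n-1]}$ into $Z_{[n-1]}-u_JZ_{[n]\setminus J}=0$. By induction, the slice
contributes $o(m^{[n-1]})$. Each of the remaining
$(Z_{[n]}/Z_{[n-1]}+o(1))m_n$ slices contributes at most
$(Z_{[n-1]}+o(1))m^{[n-1]}$. The total is at most $(Z_{[n]}+o(1))m^{[n]}$.

Suppose that $p$ is not admissible. Let $t_0\leq1$ be the least positive
number for which $t_0p$ is not admissible. Then $Z_S(t_0p)=0$ for some $S$.
Slice in all coordinates outside $S$, and apply the admissible case to $tp$
with $t<t_0$. This bounds the upper limit by $Z_S(tp)$, which tends to $0$ as
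$t\to t_0$.

Finally, if $p$ is outside the closure, choose $\theta>0$ such that the
vector $p_J/(1+\theta)^{|J|}$ is not admissible, and let
$m'=\lceil(1+\theta)m\rceil$. Then $\dim I_{<m'}=o(m^{[n]})$. But a nonzero
element of $I_{<m}$ has at least $\theta^nm^{[n]}$ monomial multiples in
$I_{<m'}$.
\end{proof}

\subsection{Grids}
Let $T_1,\ldots,T_n\subset K$ be finite sets with $|T_i|=k_i$. A polynomial
in $K[x]_{<k}$ is determined by its values on $T_1\times\cdots\times T_n$. So
at least $\dim I_{<k}$ points of this grid lie outside $X$. Under the
hypothesis of Theorem \ref{main}, a uniformly random point of the grid thus
avoids $X$ with probability at least $Z_{[n]}(p)$.

An event that depends only on the coordinates in $J$ is a union of flats of
type $J$. Hence Theorem \ref{main} contains Shearer's form of the Lov\'asz
local lemma for independent uniform variables.

\subsection{Total degree}
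Let $X\subset\PP^n$ be reduced, of pure codimension $c$ and degree $N$.
Choose a general affine chart with general coordinates $e_1,\ldots,e_n$, and
pull $X$ back along the map $\sigma:K^n\to K^n$ given by the elementary
symmetric functions. The map is finite and flat, and it is \'etale at the
general points of $\sigma^{-1}X$. So $\sigma^{-1}X$ is reduced. Since
$\sigma$ extends to a finite flat map $P\to\PP^n$ that pulls back $\cO(1)$ to
$\cO(1,\ldots,1)$, we have $N_J(\sigma^{-1}X)=c!\,N$ for $|J|=c$.

The monomials $x^\alpha$ with $0\leq\alpha_i<i$ form a basis of $K[x]$ over
$K[e]$. For an integer $D\geq0$ and $k=(D+1,\ldots,D+n)$, a comparison of
dimensions gives $K[x]_{<k}=\bigoplus_\alpha x^\alpha K[e]_{\leq D}$. Put
$p_J=c!\,N/k^J$ for $|J|=c$. If $p$ is admissible, then Theorem \ref{main}
shows that $X$ lies on at least
$$\binom{D+n}{n}\,Z_{[n]}(p)$$
linearly independent hypersurfaces of degree $D$.

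For $c=2$, Lemma \ref{adm}(2) applies once $(D+1)^2\geq8(n-1)N$. So $X$ lies
on a hypersurface of degree less than $\sqrt{8(n-1)N}$. Chardin's inequality
\cite{Ch} gives about $\sqrt{n(n-1)N}$ when $N$ is large.

\section{Multiplicities}

Auxiliary polynomials are often required to vanish to high order. We say that
$f$ vanishes to order $\mu$ on $Y$ if $f\in\mathfrak m^\mu$ for the maximal
ideal $\mathfrak m$ of every point of $Y$. Equivalently, all Hasse
derivatives of $f$ of order less than $\mu$ vanish on $Y$. It is enough to
check this at a general point.

\begin{Theorem}\label{mult}
Let $Y_1,\ldots,Y_h\subsetneq K^n$ be irreducible varieties of codimensions
$c_j$, and let $I$ be the ideal of polynomials that vanish to order
$\mu_j\geq1$ on $Y_j$, for each $j$. Suppose that the vector
$$p_J\;=\;\frac1{k^J}\sum_{j=1}^h\binom{\mu_j+c_j-1}{c_j}N_J(Y_j)$$
is admissible. Then $\dim I_{<k}\geq k_1\cdots k_n\cdot Z_{[n]}(p)$.
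\end{Theorem}

\begin{proof}
Put $w_j=\binom{\mu_j+c_j-1}{c_j}$. Corollary \ref{generic} was proved for
arbitrary weights. The reduction to positive characteristic goes as before,
using the map that sends a polynomial to the classes of its Hasse derivatives
of order less than $\mu_j$ modulo $I_j$. So it suffices to extend Proposition
\ref{frob}, and we keep the notation of its proof.

Fix $j$ and drop it from the notation. Choose distinct elements
$\lambda_0,\lambda_1,\ldots$ of $K$. Translate $Y$ by the vectors $\eps a$,
where $a\in K^J$ satisfies
$$a_i^q-a_i=\lambda_{\beta_i}\quad(i\in J)\qquad\text{for some }
\beta\in\ZZ_{\geq0}^J\text{ with }|\beta|<\mu .$$
There are exactly $wq^c$ such vectors. Put $\xi_i=u_i^q-\eps^{q-1}u_i$ and
write
$$F\;=\sum_{\nu\in\{0,\ldots,q-1\}^J}u^\nu F_\nu(\xi),\qquad F_\nu\in R[\xi].$$
For each $\beta$, the points $\eps a$ form a grid with $q$ values in each
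coordinate, on which $\xi_i=\eps^q\lambda_{\beta_i}$. Hence every $F_\nu$
vanishes at $(\eps^q\lambda_{\beta_i})_{i\in J}$ whenever $|\beta|<\mu$.

Expand $F_\nu$ over $R$ in the Newton basis
$\prod_{i\in J}\prod_{l<\beta_i}(\xi_i-\eps^q\lambda_l)$. Evaluating at these
points in order of increasing $|\beta|$ shows that all coefficients with
$|\beta|<\mu$ vanish. At $\eps=0$, the basis element indexed by $\beta$
becomes $u^{q\beta}$. Therefore $F_0\in(\mathfrak m^\mu)^{[q]}$, and all
$f_\alpha$ in \eqref{expand} lie in $\mathfrak m^\mu$. As this holds for
every $j$, we get $f_\alpha\in I_{<k}$ and $r_{[n]}\leq q^n\dim I_{<k}$.
\end{proof}

\section{From tropical variety to implicit equations}

We now take $K=\CC$ and explain how Theorem \ref{main} provides the input for
interpolation.

\subsection{Tropical varieties}
Let $X\subsetneq(\CC^*)^n$ be irreducible of dimension $d$, with tropical
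variety $\mathcal T$. Let $|J|=n-d$ and let $\omega\in\RR^n$ be generic. The
affine space $\omega+\RR^J$ meets $\mathcal T$ in finitely many points, each
in the relative interior of a maximal cone $\Gamma$. Count such a point with
the multiplicity of $\Gamma$ times the index of
$\ZZ^J+(\RR\Gamma\cap\ZZ^n)$ in $\ZZ^n$. By the push-forward formula of
Sturmfels and Tevelev \cite[Theorem 1.1]{ST}, the total is $N_J(X)$.

Theorem \ref{main} thus produces, from $\mathcal T$ alone, boxes that support
equations for \emph{every} variety with this weighted tropicalization. After
a monomial change of coordinates, it does the same for parallelepipeds along
any basis of $\ZZ^n$.

\subsection{Laurent polynomials}
For a parametrized variety we can bypass $\mathcal T$. Mixed volumes are
normalized as in Bernstein's Theorem \cite{Be}.

\begin{Corollary}\label{laurent}
Let $f_1,\ldots,f_n$ be Laurent polynomials in $d<n$ variables, with
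arbitrary coefficients and with Newton polytopes $Q_1,\ldots,Q_n$. Assume
that their image has dimension $d$. For $|J|=n-d$ put
$$p_J\;=\;\frac1{k^J}\,\mathrm{MixedVolume}\bigl(\mathrm{conv}(Q_i\cup\{0\})
:i\notin J\bigr),$$
and put $p_J=0$ otherwise. If $p$ is admissible, then $f_1,\ldots,f_n$
satisfy at least $k_1\cdots k_n\,Z_{[n]}(p)$ linearly independent algebraic
relations of degree less than $k_i$ in each $f_i$.
\end{Corollary}

\begin{proof}
Let $X$ be the closure of the image. If $N_J(X)>0$, then for general
constants $b_i$ the system $f_i=b_i$, $i\notin J$, has finitely many
solutions in $(\CC^*)^d$, and there are at least $N_J(X)$ of them. By
Bernstein's Theorem, their number is at most the mixed volume. Now apply
Lemma \ref{adm}(1) and Theorem \ref{main}.
\end{proof}

In Example \ref{bicubic}, the mixed volume of two copies of $[0,3]^2$ is
$18$. With $p_J=0.18$, the values of $Z_S$ for $|S|=2,3,4$ are $0.82$, $0.46$
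and $0.0172$.

\subsection{Computation and limitations}
The recursion \eqref{rec} tests admissibility in $O(3^n)$ arithmetic
operations. Once an admissible box is found, one samples points of $X$ and
solves a linear system for the coefficients, as in \cite[\S5.2]{STY}. Theorem
\ref{main} guarantees a nonzero solution and bounds the dimension of the
solution space from below. No test for genericity of the coefficients is
needed.

Our results do not cover arbitrary Newton polytopes, and they do not assert
that the equations found generate the ideal. The varieties that prove
optimality in Theorem \ref{sharp} are reducible. For a general polytope $Q$,
we expect a similar bound, with $Z_{[n]}$ replaced by the alternating sum
$$\sum_{j\geq0}\frac{(-1)^j}{j!\,(n-cj)!}\;\mathcal T^{\,j}\cdot Q^{\,n-cj}$$
of tropical intersection numbers, divided by the volume of $Q$, under
suitable positivity conditions on the faces of $Q$. Here $c$ is the
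codimension of $X$. We have not proved this.

\end{document}
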